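\documentclass[12pt]{article}

\usepackage{amsmath,bm}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lp}[1]{\langle #1\rangle_L}

\begin{document}

\title{Calculation of Mean Flows and Roll Drift\\ in Faraday Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We derive from the Navier-Stokes equations the mean flow driven by curved
rolls in Faraday waves near onset, for any viscosity, depth and periodic
forcing. Its magnitude and vertical profile are fixed by the linear Floquet
mode, and in a deep layer the coefficients take a closed form. We then obtain
the drift speed of rolls in a long, deep, closed channel with slip walls.
Over a flat bottom the drift is of third order in the width variation, while
a varying depth gives a drift linear in the taper.

\end{abstract}

A slowly distorted pattern drives currents on scales far larger than its
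wavelength \cite{cross1993}. These mean flows carry the pattern along, so a
theory of its slow motion needs their magnitude. Here we calculate that
magnitude for curved rolls in Faraday waves, together with the speed at which
such rolls travel around a closed channel.

The subject is best understood in Rayleigh-B\'enard convection. Siggia and
Zippelius showed that bent rolls generate vertical vorticity
\cite{siggia1981}. The phase expansion of Cross and Newell
\cite{cross1984,newell1990} gives a driving term
${\bm k}\nabla\cdot({\bm k}A^2)$, where $\bm k$ is the local wavevector and
$A$ the amplitude. The flow matters, since spiral defect chaos disappears
when it is removed numerically \cite{chiam2003}.

For Faraday waves, Chen \cite{chen2004} measured the drift of rolls in looped
channels with tapered sections. He found a speed proportional to $A^2$ and
consistent with a linear dependence on curvature. By analogy with convection
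he proposed a mean flow $I_2{\bm k}\nabla\cdot({\bm k}A^2)$. The form was not
derived and $I_2$ was left unknown, so the experiment could test scalings but
not magnitudes.

Existing theories assume either weak damping or straight rolls. Nearly
inviscid equations in two dimensions were obtained in Ref.~\cite{vega2001}.
Vega, R\"udiger and Vi\~nals \cite{vega2004} extended them to three
dimensions for a deep, weakly damped layer. Their mean flow is forced by the
surface stress of Longuet-Higgins \cite{lh1953} and is coupled to a model
equation for stripes. Mancebo and Vega \cite{mancebo2006} allowed any
viscosity, but in two dimensions, where rolls cannot bend. Other work treats
spontaneous drift \cite{martin2002}, drift caused by flow near a wall
\cite{kiyashko1996}, and streaming on the scale of the wavelength
\cite{perinet2017}.

In this paper both restrictions are removed. For a layer $-d<z<0$ of kinematic
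viscosity $\nu$, we show that the horizontal mean velocity is
\begin{equation}
 {\bm V}=\frac{g}{2\nu}(z^2-d^2)\nabla H
 -\frac1\nu\int_{-d}^z\big(s_1{\bm M}+s_2\nabla A^2\big)\,dz,
 \qquad {\bm M}={\bm n}\,\nabla\cdot(A^2{\bm n}).
 \label{eq:main}
\end{equation}
Here $\bm n$ is the unit normal to the rolls and $H$ is the mean surface
elevation. The functions $s_1(z)$ and $s_2(z)$ are given in
Eqs.~(\ref{eq:s1}) and (\ref{eq:s2}), and their values below the waves in a
deep layer are given in Eqs.~(\ref{eq:S1}) and (\ref{eq:S2}). The $s_1$ term
is the one Chen proposed, now with its coefficient, and the $s_2$ term is
absent from his expression. The drift speed follows in Eq.~(\ref{eq:drift}).
To our knowledge these results are new. As in Ref.~\cite{cross1984}, they are
leading terms of a systematic multiple-scale expansion, whose convergence is
not addressed.

We work in the frame of the container and set the density to one. The
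effective gravity is $G(t)=g+f\Gamma(t)$, with $g>0$ and
$\Gamma=\sum_{m\neq0}\Gamma_me^{im\Omega t}$. The horizontal and vertical
velocities $\bm u$ and $w$ obey the incompressible Navier-Stokes equations
and vanish at the bottom. The pressure $p$ is measured from its hydrostatic
value, $\tau_{ij}$ is the viscous stress, and $\sigma$ is the surface tension.
The operator $\nabla$ and Greek indices are horizontal. At the surface
$z=\eta$ there is no tangential stress, and the normal stress balances gravity
and capillarity.

The linear modes are known \cite{kumar1994,kumar1996}. For a planform with
$\nabla^2\phi=-K^2\phi$ they are
\[
 \eta=h(t)\phi,\qquad w=W(z,t)\phi,\qquad {\bm u}=Y(z,t)\nabla\phi,
 \qquad Y=W_z/K^2 .
\]
The shear stress is $\tau_{\alpha z}=\Theta\,\partial_\alpha\phi$ with
$\Theta=\nu(Y_z+W)$. At $z=0$ we have $W=h_t$ and $\Theta=0$. The pressure
amplitude is $\Theta_z-Y_t-2\nu K^2Y$ by horizontal momentum balance, so the
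normal stress condition reads
\begin{equation}
 \Theta_z=Y_t+4\nu K^2Y+(G+\sigma K^2)h\qquad\text{at } z=0 .
 \label{eq:normal}
\end{equation}
A neutral mode is a Fourier series $(h,W,Y)=\sum_j\zeta_j(1,W_j,Y_j)
e^{i\omega_jt}$ with $\omega_j=j\Omega/2$. The index $j$ is odd for a
subharmonic response and even for a harmonic one. With
$q_j^2=K^2+i\omega_j/\nu$, ${\rm Re}\,q_j>0$ and $Z=z+d$,
\[
 W_j=C_j(\cosh KZ-\cosh q_jZ)+E_j\big(\sinh KZ-\tfrac{K}{q_j}\sinh q_jZ\big),
\]
and $W_0=0$. The surface conditions fix $C_j$ and $E_j$: the part of $W_j$
that varies with $KZ$ equals $i\omega_j+2\nu K^2$ at $z=0$, and the rest
equals $-2\nu K^2$. Equation~(\ref{eq:normal}) becomes
\begin{equation}
 \begin{gathered}
 \Delta_j\zeta_j+f\sum_m\Gamma_m\zeta_{j-2m}=0,\\
 \Delta_j=g+\sigma K^2+(i\omega_j+3\nu K^2)Y_j(0)-\nu\,\partial_z^2Y_j(0).
 \end{gathered}
 \label{eq:floquet}
\end{equation}

We assume that onset occurs through a simple mode of this kind, at a
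nondegenerate minimum $(K,f)=(k,f_c)$ of the neutral curve. Angle brackets
denote time averages, and the mode is normalized by $\av{h^2}=1/2$. A prime
denotes the derivative with respect to $K$ along the neutral curve at $K=k$,
so that $G'=0$. The $\zeta_j'$ solve Eq.~(\ref{eq:floquet}) with right-hand
side $-\Delta_j'\zeta_j$. They enter only through the bracket
\[
 [X_1,X_2]=\av{X_1'X_2-X_1X_2'},
\]
which is unchanged when a multiple of $\zeta$ is added to $\zeta'$.

Now let $\phi=A\cos\vartheta$ describe curved rolls. The amplitude $A$ and the
direction ${\bm n}=\nabla\vartheta/|\nabla\vartheta|$ vary over distances
$1/(k\delta)$, with $\delta\to0$ at fixed fluid parameters. We use the usual
scaling near onset. Both $kA$ and $|\nabla\vartheta|/k-1$ are $O(\delta)$,
while $\epsilon=(f-f_c)/f_c$ and the slow rates of change are $O(\delta^2)$.
The planform then fails to satisfy the Helmholtz equation by
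\begin{equation}
 \chi\equiv-\frac{(\nabla^2+k^2)\phi}{2k}
 =(|\nabla\vartheta|-k)A\cos\vartheta
 +\frac{\nabla\cdot(A^2{\bm n})}{2A}\sin\vartheta+O(\delta^2A).
 \label{eq:chi}
\end{equation}
The linear equations for $h$, $W$ and $Y$ contain the horizontal coordinates
only through $K^2=-\nabla^2$. Differentiating them in $K$ shows that, up to
relative errors $O(\delta^2)$, they are solved by
\[
 \eta=h\phi+h'\chi,\qquad w=W\phi+W'\chi,\qquad
 {\bm u}=\nabla\psi,\quad \psi=Y\phi+Y'\chi .
\]
The terms in $\chi$ are small, but they contribute to the mean flow at leading
order.

Let an overbar denote the average over time and over $\vartheta$. From
Eq.~(\ref{eq:chi}), $\overline{\phi\nabla\chi}=-\overline{\chi\nabla\phi}
=k{\bm M}/4$, and also $\overline{\phi\nabla\phi}=\nabla A^2/4$. Any two wave
fields $x_i=X_i\phi+X_i'\chi$ therefore satisfy
\begin{equation}
 \overline{x_2\nabla x_1}=\tfrac14\av{X_1X_2}\nabla A^2
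 +\tfrac14k[X_1,X_2]{\bm M}.
 \label{eq:rule}
\end{equation}
The vector $\nabla\vartheta$ is curl free and has nearly constant length.
Hence $({\bm n}\cdot\nabla){\bm n}=O(\delta^2)$, and
\begin{equation}
 \nabla\cdot\overline{\nabla x_1\nabla x_2}
 =\tfrac12k^2\av{X_1X_2}\nabla\cdot(A^2{\bm n}{\bm n})
 =\tfrac12k^2\av{X_1X_2}{\bm M}.
 \label{eq:rule2}
\end{equation}
Here and below we keep terms of order $\delta A^2$ in horizontal forces.
Reflection symmetry forbids a mean horizontal force in straight uniform rolls
of any amplitude. Terms of higher order in $A$ thus also carry a factor
$\delta$, and are negligible.

We first find the mean pressure $P$. The mean vertical velocity is
$O(\delta^2A^2)$, so the averaged vertical momentum equation makes
$P+\overline{w^2}$ independent of $z$. The averaged normal stress condition is
$P+\overline{\eta\,\partial_z(p-\tau_{zz})}=gH$ at $z=0$. The oscillating part
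of the large-scale elevation does not enter, because it comes from the
divergence of an $O(\delta A^2)$ flux. At $z=0$ the linear equations give
$\partial_z(p-\tau_{zz})=-w_t$, and $-\overline{\eta w_t}=\overline{w^2}$.
Thus $P=gH-\overline{w^2}$ at every height. The averaged horizontal momentum
equation,
$\nu{\bm V}_{zz}=\nabla P+\nabla\cdot\overline{{\bm u}{\bm u}}
+\partial_z\overline{w{\bm u}}$, becomes
\begin{equation}
 \partial_z\big(\nu{\bm V}_z-\overline{w{\bm u}}\big)
 =g\nabla H+\tfrac12k^2\av{Y^2}{\bm M}-\tfrac12\av{W^2}\nabla A^2 ,
 \label{eq:bulk}
\end{equation}
where, by Eq.~(\ref{eq:rule}),
\begin{equation}
 \overline{w{\bm u}}=\tfrac14\av{YW}\nabla A^2+\tfrac14k[Y,W]{\bm M}.
 \label{eq:wu}
\end{equation}

Next we need the shear at the surface. Expanding the tangential stress
condition about $z=0$ and averaging gives
\begin{equation}
 \nu\,\partial_zV_\alpha=-\overline{\eta\,\partial_z\tau_{\alpha z}}
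 +\overline{\tau_{\alpha\beta}\partial_\beta\eta-\tau_{zz}\partial_\alpha\eta}.
 \label{eq:tang}
\end{equation}
Since $\tau_{\alpha\beta}=2\nu\partial_\alpha\partial_\beta\psi$ and
$\tau_{zz}=-2\nu\nabla^2\psi$, the second average is
\[
 2\nu\Big(\nabla\cdot\overline{\nabla\eta\nabla\psi}
 -\overline{\nabla^2\eta\,\nabla\psi}+\overline{\nabla^2\psi\,\nabla\eta}\Big)
 =\nu k^2\big(\av{Yh}+k[Y,h]\big){\bm M}.
\]
In this step we used Eqs.~(\ref{eq:rule}) and (\ref{eq:rule2}) with
$[Y,K^2h]-[h,K^2Y]=2k^2[Y,h]$. The first term of Eq.~(\ref{eq:tang}) is
$-\frac14\av{\Theta_zh}\nabla A^2-\frac14k[\Theta_z,h]{\bm M}$. We insert
Eq.~(\ref{eq:normal}), integrate by parts in time, and use $h_t=W$ and $G'=0$:
\begin{align*}
 \av{\Theta_zh}&=-\av{YW}+4\nu k^2\av{Yh}+\av{(G+\sigma k^2)h^2},\\
 [\Theta_z,h]&=-[Y,W]+4\nu k^2[Y,h]+8\nu k\av{Yh}+2\sigma k\av{h^2}.
\end{align*}
The terms in $[Y,h]$ cancel in Eq.~(\ref{eq:tang}), and those in $W$ reproduce
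Eq.~(\ref{eq:wu}). Writing $Y_s=Y(0,t)$, we are left at $z=0$ with
\begin{align*}
 \nu{\bm V}_z-\overline{w{\bm u}}=
 &-\big(\tfrac12\sigma k^2\av{h^2}+\nu k^2\av{Y_sh}\big){\bm M}\\
 &-\big(\tfrac14\av{(G+\sigma k^2)h^2}+\nu k^2\av{Y_sh}\big)\nabla A^2 .
\end{align*}

Integrating Eq.~(\ref{eq:bulk}) downward from this value gives
$\nu{\bm V}_z=gz\nabla H-s_1{\bm M}-s_2\nabla A^2$, with
\begin{align}
 s_1(z)&=\tfrac12\sigma k^2\av{h^2}+\nu k^2\av{Y_sh}
 +\tfrac12k^2\!\int_z^0\!\av{Y^2}\,dz-\tfrac14k[Y,W],
 \label{eq:s1}\\
 s_2(z)&=\tfrac14\av{(G+\sigma k^2)h^2}+\nu k^2\av{Y_sh}
 -\tfrac12\!\int_z^0\!\av{W^2}\,dz-\tfrac14\av{YW}.
 \label{eq:s2}
\end{align}
One more integration, from the no-slip bottom, gives Eq.~(\ref{eq:main}). The
elevation is determined by $H_t+\nabla\cdot{\bm J}=0$, where
\[
 {\bm J}=\int_{-d}^0{\bm V}dz+\tfrac14\av{Y_sh}\nabla A^2
 +\tfrac14k[Y_s,h]{\bm M}.
\]
Only the $s_1$ term of Eq.~(\ref{eq:main}) has vertical vorticity. Chen's form
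is therefore correct for the rotational part of the flow, with
\begin{equation}
 I_2(z)=-\frac{1}{\nu k^2}\int_{-d}^zs_1\,dz .
 \label{eq:I2}
\end{equation}
The $s_2$ term is a horizontal gradient, but its vertical profile is not that
of a Poiseuille flow, so it cannot be absorbed into $H$.

Momentum conservation gives an independent check. For straight rolls normal to
$x$, the depth-integrated momentum fluxes along $x$ and along $y$ differ by
$\int(u^2-2\nu u_x)\,dz+\sigma\eta_x^2(1+\eta_x^2)^{-1/2}$. To second order
its average is
$\int\overline{u^2}dz+2\nu\overline{u\eta_x}+\sigma\overline{\eta_x^2}$. This
equals $s_1(-d)A^2$, as the balance with the bottom stress requires. Thus
$s_1(-d)$ is the anisotropic part of a viscous radiation stress, in the sense
of Ref.~\cite{lhs1964}.

In a deep layer, $kd\gg1$, the coefficients can be evaluated in closed form.
The waves decay within a distance of order $1/k$, below which $s_1$ and $s_2$
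take constant values $S_1$ and $S_2$. Put $\mu=\omega_j/\nu k^2$,
$m=q_j/k=\sqrt{1+i\mu}$ and $a={\rm Re}\,m$. Then
\[
 W_j=\nu k^2\big[(2+i\mu)e^{kz}-2e^{mkz}\big],\qquad
 Y_j=\nu k\big[(2+i\mu)e^{kz}-2me^{mkz}\big].
\]
We use $\mu^2=4a^2(a^2-1)$, $|m|^2=2a^2-1$ and
${\rm Re}[(2-i\mu)/(1+m)]=1-a+1/a$. In units of $\nu^2k^3$ they give
\begin{align*}
 k^2\!\int|Y_j|^2dz&=\tfrac12\mu^2-2+2/a, &
 \nu k^2\,{\rm Re}\,Y_j(0)&=2-2a,\\
 \int|W_j|^2dz&=\tfrac12\mu^2-2+4a-2/a, &
 g+\sigma k^2-{\rm Re}\,\Delta_j&=\mu^2-4+4a .
\end{align*}
By Eq.~(\ref{eq:floquet}), the last quantity is the weight of $|\zeta_j|^2$ in
$\av{(G+\sigma k^2)h^2}$. Substituting in Eqs.~(\ref{eq:s1}) and
(\ref{eq:s2}), we find
\begin{align}
 S_1&=\frac{\sigma k^2}{4}+\nu^2k^3\sum_j|\zeta_j|^2\,
 \frac{(a_j-1)(a_j^4+a_j^3-2a_j-1)}{a_j},
 \label{eq:S1}\\
 S_2&=-\nu^2k^3\sum_j|\zeta_j|^2\,\frac{(a_j-1)(3a_j+1)}{a_j},
 \label{eq:S2}
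\end{align}
where $2a_j^2=1+(1+\omega_j^2/\nu^2k^4)^{1/2}$ and $\sum_j|\zeta_j|^2=1/2$.
The derivatives in $K$ have dropped out. The waves act on the fluid below as a
surface stress $\bm F$. Up to relative corrections $O(1/kd)$, the surface
velocity and the flux are
\begin{equation}
 \begin{gathered}
 {\bm V}_s=\frac{d}{\nu}{\bm F}-\frac{gd^2}{2\nu}\nabla H,\qquad
 {\bm J}=\frac{d^2}{2\nu}{\bm F}-\frac{gd^3}{3\nu}\nabla H,\\
 {\bm F}=-S_1{\bm M}-S_2\nabla A^2 .
 \end{gathered}
 \label{eq:deep}
\end{equation}

These formulas also fix the direction of the forcing. Clearly $S_2<0$. The
quartic in Eq.~(\ref{eq:S1}) increases for $a\ge1$. At $a^2=4/3$, that is at
$|\mu|=4/3$, it equals $7/9-4/(3\sqrt3)>0$. Every nonzero frequency has
$|\omega_j|\ge\Omega/2$, so
\begin{equation}
 S_1>0\qquad\text{whenever}\qquad \nu k^2\le 3\Omega/8,
 \label{eq:sign}
\end{equation}
for any forcing waveform. Rolls of uniform amplitude then push the fluid
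toward their center of curvature. This is the direction that opposes the
curvature, as reported in Ref.~\cite{chen2004}.

For weak damping $a_j^4\simeq\omega_j^2/4\nu^2k^4$, and a single frequency
with $\omega^2=gk+\sigma k^3$ dominates. Then $S_2\to0$ and
$S_1\to(g+3\sigma k^2)/8$. Hence $S_1A^2$ is the wave energy times the ratio
of group velocity $c_g$ to phase velocity, which is the classical radiation
stress \cite{lhs1964}. For water driven at 303~Hz, $k\simeq23$~cm$^{-1}$ and
$S_1\simeq1.4\times10^4$~cm/s$^2$. The illustrative values $A=10~\mu$m,
$d=3$~mm and a radius of curvature of 10~cm give 0.4~mm/s under a level
surface, and a quarter of that if the flux is blocked.

The pressure and the resistance of a cell drop out of the circulation. For any
closed path over a flat bottom, Eq.~(\ref{eq:main}) gives
$\oint{\bm V}\cdot d{\bm l}=k^2I_2(z)\oint{\bm M}\cdot d{\bm l}$. Suppose that
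$A$ is uniform, and that the rolls are straight except in tapers, where they
meet the walls at right angles. Along a taper of width $b(x)$ we have
$\nabla\cdot{\bm n}=b_x/b$. In a deep layer the surface circulation for such a
pattern is
\begin{equation}
 \oint{\bm V}_s\cdot d{\bm l}=\frac{S_1A^2d}{\nu}
 \sum_{\rm tapers}\ln\frac{b_{\rm in}}{b_{\rm out}} .
 \label{eq:circ}
\end{equation}

We now turn to the velocity of the rolls themselves, which is the quantity
measured in Ref.~\cite{chen2004}. The amplitude can no longer be prescribed.
Consider a channel $|y|<b(x)/2$ of depth $d(x)$ and period $L$, where $b$ and
$d$ are smooth functions of $x/L$ and $\delta=1/kL$. We take
$1\ll kd\ll kL$ and drop terms exponentially small in $kd$. When the depth
varies, this requires $e^{-2kd}\ll\delta^3$. The side walls are impermeable
slip walls, with zero tangential vorticity and a right contact angle. We
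consider the state that contains only rolls across the channel, and do not
study its stability to oblique waves.

With these walls the linear problem separates, and $\phi$ has zero normal
derivative at $y=\pm b/2$. To first order in $\delta$,
\[
 \phi=b^{-1/2}\,{\rm Re}\big[B\,e^{ikx+iky^2b_x/2b}\big],\qquad
 {\bm n}=(1,\,yb_x/b).
\]
The factor $b^{-1/2}$ removes the term in $b_x$ from the Helmholtz operator,
so that $K-k$ acts on $B$ as $-i\partial_x$. In terms of $N=|B|^2=bA^2$, the
stress in Eq.~(\ref{eq:deep}) lies along the channel and equals
\begin{equation}
 F=-S_1N_x/b-S_2(N/b)_x .
 \label{eq:F}
\end{equation}
It is independent of $y$, so the mean flow meets the wall conditions at this
order. For a steady envelope the total flux $Q=bJ$ is constant, and $H$ is
periodic. Writing $\lp{\cdot}$ for the average around the loop, we get from
Eq.~(\ref{eq:deep})
\begin{equation}
 V_s=\frac{Fd}{4\nu}+\frac{3Q}{2bd},\qquad
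 Q=\frac{1}{2\nu}\frac{\lp{F/d}}{\lp{1/bd^3}} .
 \label{eq:Vs}
\end{equation}

The linear growth rate near onset is $r\epsilon-D(K-k)^2$. Let $c$ be the
cubic coefficient of straight rolls \cite{chen1999,mancebo2006}, which we
assume positive. The constants $r$, $D$ and $c$ are real, and the envelope
obeys
\begin{equation}
 B_t=DB_{xx}+r\epsilon B-\frac{c}{b}|B|^2B-ikV_sB+{\cal R}.
 \label{eq:GL}
\end{equation}
The first three terms on the right are $O(\delta^3)$, and the advection is
$O(kd\,\delta^4)$. The remainder $\cal R$ is $O(\delta^4)$ with coefficients
that stay bounded as $kd$ grows.

To see this, note that the linear terms do not feel the bottom, and that the
cubic terms act through the second-order fields. The fields at wavenumber $2k$
decay near the surface. The oscillating large-scale velocity is limited by
inertia, and is $O(\delta A^2)$ at any depth. A uniform change of $H$ has no
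effect on deep waves, while $gH_x=O(F/d)$. Only $\bm V$ grows with $d$. Within
the wave layer it equals $V_s$ plus a part bounded in $d$, by
Eq.~(\ref{eq:main}). Galilean invariance turns the uniform part into the term
$-ikV_sB$.

Rolls that drift at speed $v_m$ have $B=\sqrt N\,e^{i\Phi(x)-ikv_mt}$. We
multiply Eq.~(\ref{eq:GL}) by $B^*$ and take the imaginary part:
\begin{equation}
 kN(V_s-v_m)=D(N\Phi_x)_x+{\rm Im}(B^*{\cal R}).
 \label{eq:phase}
\end{equation}
The rolls can thus move at one speed although $V_s$ varies along the channel,
because a slight compression takes up the difference. This accounts for a
uniform drift in a channel of varying width without requiring a uniform
surface flow. Averaging Eq.~(\ref{eq:phase}) around the loop and using
Eq.~(\ref{eq:Vs}), we obtain
\begin{equation}
 v_m=\frac{1}{4\nu\lp{N}}\left[\lp{NFd}
 +3\,\frac{\lp{N/bd}\lp{F/d}}{\lp{1/bd^3}}\right].
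 \label{eq:drift}
\end{equation}
This expression is $O(kd\,\delta^3)$, and the omitted terms are $O(\delta^3)$
uniformly in depth. All drift speeds below refer to this leading part.

It remains to find $N$. Let the loop hold a whole number of critical
wavelengths, so that $\Phi$ is constant at leading order. Then $R=\sqrt N$ is
the positive periodic solution of
\begin{equation}
 \ell^2R_{xx}+R-\frac{R^3}{A_0^2b}=0,\qquad
 A_0^2=\frac{r\epsilon}{c},\quad \ell^2=\frac{D}{r\epsilon}.
 \label{eq:R}
\end{equation}
It exists because the constants $A_0\sqrt{\min b}$ and $A_0\sqrt{\max b}$ are
lower and upper solutions. The operator $\ell^2\partial_x^2+1-R^2/A_0^2b$,
which governs phase perturbations, has the positive null function $R$. Zero is
therefore its largest eigenvalue and is simple. The operator for amplitude
perturbations is smaller by $2R^2/A_0^2b$, and so is invertible. Hence
Eq.~(\ref{eq:drift}) is the only solvability condition for the drifting state.

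In a loop much longer than $\ell$ we have $N=A_0^2b$ and $F=-S_1A_0^2b_x/b$,
and Eq.~(\ref{eq:drift}) reduces to
\begin{equation}
 v_m=-\frac{S_1A_0^2}{4\nu\lp{b}}\left[\lp{b_xd}
 +3\,\frac{\lp{1/d}\lp{b_x/bd}}{\lp{1/bd^3}}\right].
 \label{eq:area}
\end{equation}
The drift is proportional to $\epsilon$, and its coefficient contains no free
constant. The averages $\lp{b_xd}$ and $\lp{b_x/bd}$ are $1/L$ times the
signed areas that the channel encloses in the planes $(b,d)$ and
$(\ln b,1/d)$. Drift caused by two modulations that are out of phase is known
in convection \cite{hartung1991}. Here the depth acts only on the mean flow
and leaves the wave threshold unchanged.

Small modulations can be treated for any $\ell/L$. Let
$b=b_0(1+\alpha\cos\kappa x)$ and $d=d_0(1+\beta\sin\kappa x)$, with
$\kappa=2\pi/L$. Equation~(\ref{eq:R}) gives
$N=A_0^2b_0(1+\lambda\alpha\cos\kappa x)$, where
$\lambda=2/(2+\kappa^2\ell^2)$. Then $F=F_0\sin\kappa x$ with
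$F_0=A_0^2\alpha\kappa[\lambda S_1+(\lambda-1)S_2]$, and $\lp F$ vanishes
through second order. The two terms in the bracket of Eq.~(\ref{eq:drift}) are
$1/2$ and $-3/2$ times $A_0^2b_0d_0\beta F_0$, so
\begin{equation}
 v_m=-\frac{\pi\,\alpha\beta\,d_0A_0^2}{2\nu L}\;
 \frac{2S_1-\kappa^2\ell^2S_2}{2+\kappa^2\ell^2}.
 \label{eq:small}
\end{equation}
Under condition (\ref{eq:sign}), the rolls travel in the direction in which
the shallow part of the channel narrows.

A flat bottom behaves differently. After an integration by parts,
Eq.~(\ref{eq:drift}) becomes
\begin{equation}
 v_m=-\frac{d}{4\nu\lp N}\left[(S_1-S_2)\lp{NN_x/b}
 +3S_1\frac{\lp{N/b}\lp{N_x/b}}{\lp{1/b}}\right].
 \label{eq:flat}
\end{equation}
Take $b=b_0[1+\alpha\xi(x)]$ with any profile $\xi$. Then
$N=A_0^2b_0[1+\alpha\Lambda\xi+O(\alpha^2)]$, where
$\Lambda=2(2-\ell^2\partial_x^2)^{-1}$. Both $\lp{N_x/b}$ and $\lp{NN_x/b}$
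vanish at first order, and at second order they are proportional to
$\lp{\xi\,\partial_x\Lambda\xi}$. This is zero because $\partial_x\Lambda$ is
antisymmetric. Hence $v_m=O(\alpha^3)$ for every shape of the walls.

The drift does not vanish altogether. For $L\gg\ell$ and any width profile,
put $\rho=\sqrt b$. Equation~(\ref{eq:R}) gives
$N=A_0^2b\,(1+\ell^2\rho_{xx}/\rho)+O(\ell^4)$. To order $\ell^2$,
\begin{align*}
 \lp{NN_x/b}&=2A_0^4\ell^2\lp{\rho_x\rho_{xx}}=0,\\
 \lp{N_x/b}&=2A_0^2\ell^2\lp{\rho_x\rho_{xx}/\rho^2}
 =\tfrac14A_0^2\ell^2\lp{(b_x/b)^3}.
\end{align*}
Since $A_0^2\ell^2=D/c$, we find
\begin{equation}
 v_m=-\frac{3S_1Dd}{16\,\nu c}\,
 \frac{\lp{(b_x/b)^3}}{\lp{b}\lp{1/b}} .
 \label{eq:cubic}
\end{equation}
This speed is cubic in the wall slope and independent of $\epsilon$. It
differs from Eq.~(\ref{eq:circ}) because in a smooth loop the widening
sections also bend the rolls, and their force cancels that of the narrowing
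sections at first order.

The cells of Ref.~\cite{chen2004} lie outside the range of these drift
formulas. They have no-slip walls and sharp turns, and the damping length
$c_g/2\nu k^2\simeq6$~cm is not small compared with their size. We therefore
claim no quantitative fit to those data. In particular, we do not obtain the
reported square-root dependence on the taper angle. The cancellation just
found suggests that the turns, where the rolls were seen to stay straight, are
essential to the observed drift. A long viscous channel of varying width and
depth would allow a direct test of Eq.~(\ref{eq:area}).

In conclusion, we have derived the mean flow of curved Faraday rolls at
arbitrary viscosity and depth. The form proposed from experiment holds for the
rotational part of the flow, with the coefficient (\ref{eq:I2}), and amplitude
gradients drive an additional flow. In a long, deep channel these flows
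determine the drift of the rolls, which is linear in the taper when the depth
also varies and cubic when it does not.

\end{document}
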